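\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\CC}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\mathbf e}
\newcommand{\tr}{\mathsf T}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Non-self-dual modular categories of rank at most five]
{A short proof of the classification of non-self-dual modular categories of rank at most five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Rowell proved, using Gr\"obner basis computations, that a non-self-dual modular category of rank at most $5$ is pointed or has the fusion rules of $SU(3)_4/\Z_3$. We give a short proof by hand. The triangle inequality, applied to one entry of the relation $(ST)^3=p_+S^2$, pins down the column of $S$ belonging to a non-self-dual object. That column determines the twists, and a quadratic Gauss sum gives the rest of $S$. No positivity of dimensions is assumed.
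\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} of a modular category over $\C$ is its number of isomorphism classes of simple objects. The category is \emph{non-self-dual} if some simple object is not isomorphic to its dual, and \emph{pointed} if every simple object is invertible.

Let $SU(3)_4/\Z_3$ be the modular subcategory of $SU(3)$ at level $4$ whose simple objects $\mathbf 1,Z,Y,X,X^*$ have highest weights $(0,0)$, $(1,1)$, $(2,2)$, $(3,0)$, $(0,3)$; see \cite{Row}. Its fusion rules are determined by commutativity, duality and
\begin{gather*}
X^2=X^*+Y,\qquad XX^*=\mathbf 1+Z,\qquad XY=X^*+Z,\qquad XZ=X+Y+Z,\\
Y^2=\mathbf 1+Y+Z,\qquad YZ=X+X^*+Y+Z,\qquad Z^2=\mathbf 1+X+X^*+Y+2Z.
\end{gather*}

\begin{theorem}[Hong--Rowell \cite{HR}]
Let $\CC$ be a non-self-dual modular category of rank $r\le5$. Then either $\CC$ is pointed, with the fusion rules of $\Z/r\Z$ for $r\in\{3,4,5\}$, or $r=5$ and $\CC$ has the fusion rules of $SU(3)_4/\Z_3$.
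\end{theorem}

\subsection*{Previous proofs}
Rowell, Stong and Wang \cite{RSW} classified the unitary modular categories of rank at most $4$. Hong and Rowell proved the theorem for positive dimensions in the preprint version of \cite{HR}; the journal version drops that assumption. Their proof enumerates Egyptian fractions, Galois groups and sign patterns. It then introduces fourteen unknown fusion coefficients, bounds the order of a twist, and runs a Gr\"obner basis computation for each possible order.

The classification of all rank $5$ modular categories by Bruillard, Ng, Rowell and Wang \cite{BNRW} quotes \cite{HR} for the non-self-dual case. Creamer \cite{Cr} extended the Gr\"obner basis method to rank $6$. A second route to the theorem is the reconstruction of modular data from representations of $\mathrm{SL}_2(\Z)$ \cite{NRWW,NRW}, recently carried to rank $22$ by a numerical algorithm \cite{Atlas}. That method reaches much higher ranks, but it rests on the congruence subgroup theorem, the classification of the irreducible representations of $\mathrm{SL}_2(\Z/n\Z)$, and extensive enumeration. I know of no earlier proof of the rank $5$ case that is free of machine computation.

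\subsection*{What is new}
The new contribution is the proof. It uses only the textbook facts (F1)--(F3) below. It needs no computer, no equations in unknown fusion coefficients, no list of possible orders of twists, and no representation theory of $\mathrm{SL}_2(\Z/n\Z)$. Its two main steps are an inequality that holds in every rank when there is exactly one pair of non-self-dual simple objects (Lemma~\ref{ineq}), and a direct determination of $T$ and $S$ from one column of $S$ (Lemma~\ref{five}).

\subsection*{Borrowed ideas}
The Galois symmetry \eqref{galois} is due to de Boer--Goeree and Coste--Gannon \cite{dBG,CG}, and the integrality of $D^2/d_j^2$ to Etingof--Gelaki \cite{EG}. Lemma~\ref{unit} combines an integrality observation from \cite{HR} with Burnside's classical congruence argument for groups of odd order. Absolute value estimates on twist identities go back at least to \cite{Os,RSW}. In Lemma~\ref{signs}, the use of a zero of $S$ to equate two twists is as in \cite[Theorem 9]{Cr}, and the norm argument is adapted from \cite[Lemma 3.6]{BNRW}. Everything we need from these sources is proved below.

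\section{Standard facts}

Let $X_i$ be the simple objects of a modular category $\CC$ of rank $r$, with $X_0=\mathbf 1$ and $X_{i^*}=X_i^*$. Let $S$ be the $S$-matrix, normalized by $S_{00}=1$, and let $T=\diag(\theta_i)$ be the matrix of twists. Put $d_i=S_{0i}$, $D^2=\sum_i d_i^2$ and $C=(\delta_{i,j^*})$. The following facts can be found in \cite[\S3.1]{BK} and \cite[Chapters 3, 4 and 8]{EGNO}; our conventions are those of \cite[\S2.1]{BNRW}.

\begin{enumerate}
\item[(F1)] $S$ is symmetric, $\overline{S_{ij}}=S_{i^*j}$, and $S^2=D^2C$. The dimensions $d_i=d_{i^*}$ are real and nonzero.
\item[(F2)] The twists $\theta_i=\theta_{i^*}$ are roots of unity, and $(ST)^3=p_+S^2$ for a scalar $p_+$.
\item[(F3)] The ring homomorphisms from the Grothendieck ring to $\C$ are the $r$ distinct maps $\psi_j\colon X_i\mapsto S_{ij}/d_j$. Their values are algebraic integers. One of them is $\FPdim$, and $\FPdim X_i=\FPdim X_{i^*}\ge1$, with equality exactly when $X_i$ is invertible. The fusion coefficients are given by the Verlinde formula
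\[
N_{ij}^k=\frac1{D^2}\sum_l \frac{S_{il}S_{jl}S_{k^*l}}{S_{0l}}.
\]
\end{enumerate}

By (F1),
\begin{equation}\label{codeg}
D^2/d_j^2=\sum_i\psi_j(X_i)\psi_j(X_{i^*}),
\end{equation}
so $D^2/d_j^2$ is an algebraic integer. If all $d_i^2=1$, then \eqref{codeg} with $\psi_j=\FPdim$ gives $\sum_i(\FPdim X_i)^2=r$, so $\CC$ is pointed.

The group $\Gal(\overline\Q/\Q)$ permutes the labels by the rule $\sigma\circ\psi_j=\psi_{\sigma j}$. Since $\psi_{j^*}(X_i)=\psi_j(X_{i^*})$, this action commutes with duality. It therefore preserves the set
\[
R=\{j: j=j^*\}.
\]
By \eqref{codeg}, $\sigma(D^2/d_j^2)=D^2/d_{\sigma j}^2$, and hence $\sigma(S_{ij}^2/D^2)=S_{i,\sigma j}^2/D^2$. The left side is symmetric in $i$ and $j$, so
\begin{equation}\label{galois}
S_{\sigma i,j}=\pm S_{i,\sigma j}.
\end{equation}

\begin{lemma}\label{unit}
If $r\le5$ and $R=\{0\}$, then $\CC$ is pointed.
\end{lemma}

\begin{proof}
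The label $0$ is Galois-fixed, so the $d_i=\psi_0(X_i)$ are integers. The other labels come in dual pairs, so $D^2$ is odd. Each $d_i^2$ divides $D^2$, so $d_i^2\equiv1$ and $D^2\equiv r\pmod 8$. Thus $D^2/\max_i d_i^2$ is a positive integer that is at most $r$ and congruent to $r$ modulo $8$. It must equal $r$, so every $d_i^2$ equals $d_0^2=1$.
\end{proof}

\section{One dual pair}

In this section $\CC$ has exactly two non-self-dual labels, $p$ and $p^*$, which we list last. Put $g=d_p$. By (F1) and (F2),
\begin{equation}\label{shape}
M:=\frac Sg=\begin{pmatrix}B&a&a\\ a^\tr&\alpha&\bar\alpha\\ a^\tr&\bar\alpha&\alpha\end{pmatrix},
\qquad
U:=\frac T{\theta_p}=\diag\bigl((u_j)_{j\in R},1,1\bigr).
\end{equation}
Here $B$ is a real symmetric matrix indexed by $R$, the column vector $a$ is real with $a_0=1$, and the $u_j$ are roots of unity. Set
\[
A=\sum_{j\in R}a_j^2,\qquad \tau=\alpha+\bar\alpha,\qquad \kappa=\alpha-\bar\alpha .
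\]
The last two columns of $M$ are the characters $\psi_p$ and $\psi_{p^*}$, which every Galois automorphism fixes or swaps. Hence \emph{the $a_j$, $\tau$ and $|\alpha|^2$ are rational integers}.

The relations in (F1) and (F2) become
\begin{equation}\label{rel}
M^2=(D^2/g^2)\,C,\qquad MUM=\kappa\,U^{-1}MU^{-1}.
\end{equation}
Indeed, (F2) gives the second relation with some scalar in place of $\kappa$. To find the scalar, apply both sides to $w=(0,\dots,0,1,-1)^\tr$. We have $Uw=w$ and $Mw=\kappa w$, and $\kappa\ne0$ because $M$ is invertible. So the scalar is $\kappa$.

We need only column $p$ of each relation in \eqref{rel}. In the first relation, rows $p$ and $p^*$ read $A+\alpha^2+\bar\alpha^2=0$ and $A+2|\alpha|^2=D^2/g^2$. Equivalently,
\begin{equation}\label{norm}
2|\alpha|^2=\tau^2+A,\qquad D^2=(\tau^2+2A)\,g^2 .
\end{equation}
In the second relation, row $p$ reads $\sum_j a_j^2u_j+\alpha^2+\bar\alpha^2=(\alpha-\bar\alpha)\alpha$, that is,
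\begin{equation}\label{sum}
\sum_{j\in R}a_j^2u_j=-\tau\bar\alpha .
\end{equation}
Finally, row $k\in R$ of the two relations gives
\begin{equation}\label{lin}
\sum_{j\in R}B_{kj}a_j=-\tau a_k,\qquad
\sum_{j\in R}B_{kj}a_ju_j=(\kappa\bar u_k-\tau)\,a_k .
\end{equation}

\begin{lemma}\label{ineq}
We have $\tau\equiv A\pmod2$ and $\tau^2\le A$. If all the $u_j$ with $a_j\neq0$ are equal, then $\tau^2=A$.
\end{lemma}

\begin{proof}
The congruence follows from \eqref{norm}. By \eqref{norm}, \eqref{sum} and the triangle inequality,
\[
\tfrac12\,\tau^2(\tau^2+A)=\Bigl|\sum_{j\in R} a_j^2u_j\Bigr|^2\le A^2,
\]
with equality if the $u_j$ with $a_j\ne0$ are all equal. The left side is strictly increasing in $\tau^2$ and equals $A^2$ at $\tau^2=A$.
\end{proof}

\begin{lemma}\label{signs}
If $r\le5$, then $a_j=\pm1$ for every $j\in R$. In particular $A=r-2$.
\end{lemma}

\begin{proof}
We first show that no $a_k$ vanishes. If $a_k=0$, both sums in \eqref{lin} are zero. In each sum the term $j=k$ vanishes, but the term $j=0$ does not, since $B_{k0}a_0=d_k/g$. As $|R|\le3$, it follows that $R=\{0,k,l\}$ with $a_l\ne0$ and $u_l=u_0$. Lemma~\ref{ineq} then gives $\tau^2=1+a_l^2$, which is impossible in integers with $a_l\neq0$.

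Let $O\subseteq R$ be the Galois orbit of $0$. By \eqref{galois}, $S_{\sigma0,p}=\pm S_{0,\sigma p}=\pm g$. So $a_j=\pm1$ for $j\in O$, and we are done if $O=R$. Up to relabelling, two cases remain.

\emph{Case $O=\{0\}$.} All dimensions are integers. For $j\in R$, the nonzero algebraic integer $\psi_j(X_p)=a_jg/d_j$ is therefore rational, so $d_j^2\le a_j^2g^2$. Summing gives $D^2\le(A+2)g^2$. By \eqref{norm} we get $A\le2$, so every $a_j=\pm1$.

\emph{Case $O=\{0,1\}$ and $R=\{0,1,2\}$.} The label $2$ is Galois-fixed, so $\psi_2(X_p)=a_2g/d_2$ is a nonzero rational number. Write $d_2=qg$ with $q\in\Q^\times$. Choose $\sigma$ interchanging $0$ and $1$. Then $S_{11}=\pm S_{00}=\pm1$ by \eqref{galois}. Also $n:=g\,\sigma(g)=\psi_0(X_p)\psi_1(X_p)$ is Galois-invariant, so it is a nonzero integer. Dividing $(S^2)_{01}=0$ by $d_1$ gives
\[
0=\sum_i d_i\,\sigma(d_i)=1+S_{11}+(q^2+2)\,n .
\]
This is impossible, because $|1+S_{11}|\le2<q^2+2$.
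\end{proof}

\begin{lemma}\label{five}
All modular categories of rank $5$ with exactly two non-self-dual labels have the same fusion rules.
\end{lemma}

\begin{proof}
Here $R=\{0,1,2\}$. By Lemmas~\ref{ineq} and~\ref{signs}, $A=3$ and $\tau=\pm1$. So $|\alpha|^2=2$ and $D^2=7g^2$ by \eqref{norm}.

To remove the signs, put $E=\diag(a_0,a_1,a_2,\tau,\tau)$ and $M'=\tau EME$. Then $M'$ has the shape \eqref{shape}, with $a$ replaced by $\e=(1,1,1)^\tr$ and $\alpha$ replaced by $\tau\alpha$. Since $E^2=I$ and $E$ commutes with $U$ and $C$, the matrix $M'$ satisfies \eqref{rel} with $\kappa$ replaced by $\tau\kappa$. From now on $B$, $\alpha$ and $\kappa$ refer to $M'$, so that \eqref{sum} and \eqref{lin} hold with $a=\e$ and $\tau=1$.

Put $\eta=-\bar\alpha$ and $u=(u_0,u_1,u_2)^\tr$. Then
\[
\eta+\bar\eta=-1,\qquad \eta\bar\eta=2,\qquad \eta^2+\bar\eta^2=-3,\qquad \kappa=\eta-\bar\eta=1+2\eta,
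\]
and \eqref{sum} and \eqref{lin} read
\begin{equation}\label{three}
u_0+u_1+u_2=\eta,\qquad B\e=-\e,\qquad Bu=\kappa\bar u-\e .
\end{equation}

\emph{Step 1: the twists.} Since $B$ is real and symmetric, the number $\bar u^\tr Bu=\kappa\sum_j\bar u_j^2-\bar\eta$ equals its conjugate $-\kappa\sum_j u_j^2-\eta$. As $\kappa=\eta-\bar\eta$, this says
\[
\sum_j u_j^2+\sum_j\bar u_j^2=-1 .
\]
Let $\delta=u_0u_1u_2$ and $s=u_0u_1+u_0u_2+u_1u_2$. From $2s=\eta^2-\sum_ju_j^2$ we get $s+\bar s=-1$. From $s=\delta\bar\eta$ we get $s\bar s=2$. So $s$ is $\eta$ or $\bar\eta$. If $s=\eta$, then $\delta+\bar\delta=\eta/\bar\eta+\bar\eta/\eta=-3/2$, which is impossible for a root of unity $\delta$. Thus $s=\bar\eta$ and $\delta=1$, and the $u_j$ are the roots of
\[
z^3-\eta z^2+\bar\eta z-1 .
\]

For a primitive seventh root of unity $\omega$, the sum $\gamma=\omega+\omega^2+\omega^4$ also satisfies $\gamma+\bar\gamma=-1$ and $\gamma\bar\gamma=2$. Replacing $\omega$ by $\bar\omega$ if necessary, we have $\gamma=\eta$, and the cubic factors as $(z-\omega)(z-\omega^2)(z-\omega^4)$. Hence $\zeta:=u_0$ is a primitive seventh root of unity, and $u=(\zeta,\zeta^4,\zeta^2)^\tr$ after possibly exchanging the labels $1$ and $2$. In other words,
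\[
u_j=\zeta^{x_j^2},\qquad\text{where }(x_0,x_1,x_2)=(1,2,3).
\]

\emph{Step 2: the $S$-matrix.} Put $c_m=\zeta^m+\zeta^{-m}$, and let $W$ be the real $3\times3$ matrix with $W_{kj}=c_{2x_kx_j}$. Summing over $x\in\Z/7\Z$ and completing the square, we find
\[
1+(W\e)_k=\sum_x\zeta^{2x_kx}=0,\qquad
1+(Wu)_k=\sum_x\zeta^{x^2+2x_kx}=\zeta^{-x_k^2}(1+2\eta)=\kappa\bar u_k .
\]
By \eqref{three}, the real matrix $B-W$ annihilates $\e$ and $u$, and hence also $\bar u$. The $u_j$ are distinct and $\bar u_j=u_j^{-1}$, so $\bar u,\e,u$ are linearly independent by Vandermonde's determinant. Therefore $B=W$ and
\[
M'=\begin{pmatrix}
c_2&c_3&c_1&1&1\\
c_3&c_1&c_2&1&1\\
c_1&c_2&c_3&1&1\\
1&1&1&\alpha&\bar\alpha\\
1&1&1&\bar\alpha&\alpha
\end{pmatrix},\qquad \alpha=1+\zeta+\zeta^2+\zeta^4 .
\]

\emph{Step 3: the fusion rules.} We have $S=\pm gEM'E$ and $D^2=7g^2$, so the Verlinde formula gives
\[
\pm N_{ij}^k=\frac17\sum_l\frac{M'_{il}M'_{jl}M'_{k^*l}}{M'_{0l}} .
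\]
The right side is the value at $\zeta$ of a rational function over $\Q$ that depends only on $i,j,k$. This value is rational, so it is the same for all six Galois conjugates of $\zeta$. Its absolute value $N_{ij}^k$ therefore does not depend on $\CC$.
\end{proof}

\section{Proof of the theorem}

If $R=\{0\}$, then $\CC$ is pointed by Lemma~\ref{unit}. Otherwise $r\in\{4,5\}$ and there are exactly two non-self-dual labels, so Section~3 applies.

Suppose $r=4$, with $R=\{0,1\}$. Lemma~\ref{signs} gives $a_1=\pm1$ and $A=2$, so $\tau=0$ by Lemma~\ref{ineq}. The first equation of \eqref{lin} with $k=0$ gives $1+a_1d_1=0$, so $d_1^2=1$. Then \eqref{norm} gives $2+2g^2=D^2=4g^2$, so $g^2=1$. Hence $\CC$ is pointed.

Suppose $r=5$. Lemma~\ref{five} applies both to $\CC$ and to $SU(3)_4/\Z_3$, so they have the same fusion rules.

In the pointed cases the simple objects form a group of order $r\le5$ in which some element is not its own inverse. That group is $\Z/3\Z$, $\Z/4\Z$ or $\Z/5\Z$. \qed

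\end{document}
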